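# The optimal rate in the non-central de Jong theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Döbler and Peccati bounded the smooth Wasserstein distance between a degenerate $U$-statistic and a centered Gamma law by the square root of a moment discrepancy plus the square root of a Lindeberg-type term. We remove both square roots, for every order and under the same assumptions, and show that the new exponents are optimal. It follows that their rate holds in the quadratic Wasserstein distance. We also determine the exact rate of Gamma approximation in every Wiener chaos, which was known only for the second chaos.

## 1. Introduction

### Setting

Let $X=(X_1,\dots,X_n)$ have independent coordinates with values in arbitrary measurable spaces. Let $\mathbb E_i$ denote integration over $X_i$, and put $D_i=I-\mathbb E_i$. The space $\mathcal H_d$ of *degenerate $U$-statistics of order $d$* consists of the sums $W=\sum_{|J|=d}W_J$, where $W_J\in L^2$ is a function of $(X_j)_{j\in J}$ and $\mathbb E_jW_J=0$ for $j\in J$. No symmetry is assumed.

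Fix $\nu>0$ and put $r=\nu/2$. Let $Y_0$ be Gamma distributed with shape $r$ and rate $1$, and let $Z_\nu=2Y_0-\nu$. For a centered $W\in L^4$ of variance $2\nu$, set
$$M(W)=\mathbb EW^4-12\,\mathbb EW^3-12\nu^2+48\nu,\qquad \tau(W)=\mathbb EW^3-8\nu .$$
Both vanish at $Z_\nu$. For $W\in\mathcal H_d\cap L^4$, with $\sigma_J^2=\mathbb EW_J^2$, set
$$\rho^2=\max_i\sum_{J\ni i}\sigma_J^2,\qquad D=\max_{J:\,\sigma_J>0}\frac{\mathbb EW_J^4}{\sigma_J^4},\qquad \Lambda=\sum_i\mathbb E(D_iW)^4 .$$

The Zolotarev distance $\zeta_2(U,V)$ is the supremum of $|\mathbb Eh(U)-\mathbb Eh(V)|$ over all $h\in C^1$ with $1$-Lipschitz derivative. The distance $d_2\le\zeta_2$ is obtained by also requiring $|h'|\le1$. We write $\mathcal W_1\le\mathcal W_2$ for the Wasserstein distances and $d_K$ for the Kolmogorov distance.

Unless stated otherwise, the positive constants $c,C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $d$ and $\nu$. We do not compute them.

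### Known results

Döbler and Peccati [DP1, Theorem 1.1] proved that, for $W\in\mathcal H_d\cap L^4$ of variance $2\nu$,
$$d_2(W,Z_\nu)\lesssim\sqrt{|M(W)|}+\sqrt{D\rho^2}.\tag{1}$$
Their proof allows $\Lambda$ in place of $D\rho^2$. By smoothing, (1) gives the exponent $1/4$ in $\mathcal W_1$ and, for $\nu\ge2$, the exponent $1/6$ in $d_K$. In [DP1, Remark 1.3] they suggest that (1) is the best estimate attainable by Stein's method, and they conjecture that $D$ can be removed. To my knowledge, (1) has remained the best general bound. Later work on de Jong's theorem, such as [D] and [FK], concerns normal limits.

On the $d$-th Poisson chaos, the best known bound has the same two square roots. It is due to [DP2], and Milesis and Zheng [MZ] recently removed its regularity assumptions.

On the $d$-th Wiener chaos, the known general bound is of order $\sqrt{M}$; see [NP1, DP1]. Azmoodeh, Eichelsbacher and Knichel [AEK] asked for the optimal rate and found it for $d=2$. There, $d_2$ is comparable to the larger of the third and fourth cumulant discrepancies.

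### New results

**Theorem 1.** Let $d\ge1$ and $\nu>0$. Let $W\in\mathcal H_d\cap L^4$ have variance $2\nu$, and put $\delta=|M(W)|+\Lambda$.

(a) We have $\zeta_2(W,Z_\nu)+|\tau(W)|\le C\delta$ and $\Lambda\le CD\rho^2$. In particular,
$$\boxed{\,d_2(W,Z_\nu)\le C\big(|M(W)|+D\rho^2\big).\,}$$

(b) If $d$ is odd or $\nu$ is not an integer, then $\delta\ge c$.

**Corollary 2.** In the same setting, $\mathcal W_2(W,Z_\nu)\le C\sqrt\delta$. Also $d_K(W,Z_\nu)\le C\delta^{1/3}$ for $\nu\ge2$, and $d_K(W,Z_1)\le C\delta^{1/5}$ for $\nu=1$.

**Theorem 3.** (a) If $F$ belongs to the $d$-th Wiener chaos and has variance $2\nu$, then
$$c\,M(F)\le d_2(F,Z_\nu)\le\zeta_2(F,Z_\nu)\le C\,M(F),\qquad|\tau(F)|\le C\,M(F).$$
If $\nu\notin\mathbb N$, then $M(F)\ge c$, and $Z_\nu$ is not a limit in law of elements of a fixed Wiener chaos.

(b) If $F\in L^4$ belongs to the $d$-th chaos of a Poisson measure with $\sigma$-finite intensity $\mu$ and has variance $2\nu$, then
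$$\zeta_2(F,Z_\nu)\le C\big(|M(F)|+\Lambda_P(F)\big).$$
Here $\Lambda_P(F)=\int\mathbb E(D^+_zF)^4\,\mu(dz)$, and $D^+$ is the add-one cost.

**Proposition 4 (sharpness).**

(a) Let $d$ be even, $\nu\in\mathbb N$ and $\alpha>1$. In the bound $d_2\le C(|M|+\Lambda)$, one can replace neither $|M|$ by $|M|^\alpha$ nor $\Lambda$ by $\Lambda^\alpha$.

(b) For even $d$ and $\nu=1$, the exponent $1/2$ in Corollary 2 is optimal, even for $\mathcal W_1$.

(c) For all $d$ and $\nu$, there is a sequence in $\mathcal H_d$ of variance $2\nu$, with $M\to0$ and $\rho\to0$, that does not converge in law to $Z_\nu$. Thus the conjecture in [DP1] is false.

The Kolmogorov exponents are not claimed to be optimal. The obstruction for odd $d$ is known on the Wiener and Poisson spaces [NP1, MZ]. In the second Wiener chaos, the integrality of $\nu$ follows from [NPo]. Whether fractional parameters are attainable in general is left open in [BC, §3.1].

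### Method

The first-order Stein error has the form $\mathbb E[S\,g(Y)]$, where $\|S\|_2\lesssim\sqrt\delta$. We split $S$ into Hoeffding components and solve a separate resolvent equation for each. This gains a second factor $\sqrt\delta$, except for one resonant term proportional to $\tau$ (Sections 2–3). We then show that $\nu-\tau/4$ lies within $O(\delta)$ of an integer, which controls that term (Sections 4–5).

Iterating Stein's method to obtain optimal rates is an idea from [BBNP, NP3, AEK]. The spectral viewpoint comes from [L]. The use of exchangeability to obtain fourth-order remainders appears in [FK].

## 2. Resampling estimates

In proving Theorem 1, **we may assume that each $X_i$ takes finitely many values.** Indeed, choose increasing finite $\sigma$-fields in each coordinate so that the conditional expectations of $W$ converge to $W$ in $L^4$. This conditioning commutes with each $\mathbb E_i$, so it preserves $\mathcal H_d$. After normalizing the variance, $M$, $\tau$, $\Lambda$ and $\mathbb Eh(W)$ for each test function $h$ converge. The bound $\Lambda\le CD\rho^2$ will be proved without this reduction.

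The operator $N=\sum_iD_i$ is self-adjoint and acts as multiplication by $j$ on $\mathcal H_j$. Let $X^i$ be $X$ with $X_i$ replaced by an independent copy. Put
$$\Delta_iV=V(X^i)-V(X),\qquad G(V)=\tfrac12\sum_i\mathbb E[(\Delta_iV)^2\mid X].$$
Then $\sum_i\mathbb E[\Delta_iV\mid X]=-NV$, and
$$\mathbb E(D_iV)^4\le\mathbb E(\Delta_iV)^4\le16\,\mathbb E(D_iV)^4.\tag{2}$$
The identities in the next lemma and in (5) are essentially those of [DP1, §3].

**Lemma 5.** If $V\in\mathcal H_q$, then $G(V)=(q-N/2)V^2$ and $\|G(V)\|_2\le q\|V^2\|_2$. Moreover,
$$\sum_i\mathbb E(\Delta_iV)^4=12\,\mathbb E[V^2G(V)]-4q\,\mathbb EV^4\le8q\,\mathbb EV^4 .$$

*Proof.* The first identity follows from $(\Delta_iV)^2=\Delta_i(V^2)-2V\Delta_iV$. The norm bound holds because $V^2\in\bigoplus_{j\le2q}\mathcal H_j$. For the last identity, expand $0=\sum_i\mathbb E[(V+\Delta_iV)^4-V^4]$. Then use $\mathbb E[V(\Delta_iV)^3]=-\frac12\mathbb E(\Delta_iV)^4$, which follows from exchangeability. ∎

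For a family $T=(T_i)$ of functions of $(X,X^i)$, write
$$\mathsf J[T]=\frac1d\sum_i\mathbb E[T_i\mid X].$$
Inside $\mathsf J$ we omit the index $i$ and write $\hat V=V(X^i)$. The functional $\mathbb E\mathsf J$ is invariant under exchanging hatted and unhatted variables. Set
$$\mathcal L=-N/d,\quad Y=\frac{W+\nu}2,\quad \Delta=\hat Y-Y,\quad \Gamma=\tfrac12\mathsf J[\Delta^2],\quad S=\Gamma-Y .$$
Then $\mathcal LV=\mathsf J[\hat V-V]$ and $\mathcal LY=r-Y$. Since $\Gamma\ge0$, the negative part of $Y$ satisfies
$$Y_-\le|S|.\tag{3}$$

Let $U_j$ be the projection of $W^2$ on $\mathcal H_j$. Since $\Gamma=G(W)/(4d)$ and $U_0=2\nu$, Lemma 5 gives $S=\sum_{j=1}^{2d-1}S_j$, where $S_j\in\mathcal H_j$ and
$$S_j=\tfrac14\big(1-\tfrac j{2d}\big)U_j\quad(j\ne d),\qquad S_d=\tfrac18(U_d-4W).$$
As $\mathbb E[WU_d]=\mathbb EW^3$, we get
$$\mathbb E[YS_j]=\mathbf 1_{\{j=d\}}\,\tau(W)/16 .\tag{4}$$
The last identity of Lemma 5 becomes
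$$M(W)+\frac1{4d}\sum_i\mathbb E(\Delta_iW)^4=3\sum_{\substack{0<j<2d\\ j\ne d}}\Big(1-\frac j{2d}\Big)\mathbb EU_j^2+\frac32\mathbb E(U_d-4W)^2 .\tag{5}$$
The right side is at least $48\,\mathbb ES^2$. Hence
$$\mathbb ES^2\lesssim\delta,\qquad|\tau(W)|\lesssim\sqrt\delta .\tag{6}$$

Solutions of the Gamma Stein equation lose smoothness at $0$. The next lemma compensates for this by showing that the jumps of $Y$ are small when $Y$ is near $0$. We use the convention $0/0=0$.

**Lemma 6.** Put $m=|Y|+|\hat Y|$, $K=\mathsf J[\Delta^4/m]$ and $R=\mathsf J[|\Delta|^3/m]$. Then
$$\mathbb EK+\mathbb ER^2\lesssim\delta .$$

*Proof.* We first show that
$$\sum_i\mathbb E\big(\Delta_i\sqrt\Gamma\big)^4\le\Lambda.\tag{7}$$
Let $\mu_j$ be the law of $X_j$, and let $x^{j\to z}$ denote $x$ with its $j$-th coordinate replaced by $z$. Then $\sqrt{8d\,\Gamma(x)}$ is the norm of the vector
$$\big(W(x^{j\to z})-W(x)\big)_{j,z}\in\bigoplus_jL^2(\mu_j).$$
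Subtract this vector at $x=X$ from the vector at $x=X^i$, and write $V_i=\Delta_iW$. The $i$-th component of the difference is $-V_i$. For $j\neq i$, the $j$-th component is the increment of $V_i$ in coordinate $j$. By the triangle inequality,
$$8d\big(\Delta_i\sqrt\Gamma\big)^2\le V_i^2+2G^{(i)}(V_i),$$
where $G^{(i)}$ is $G$ computed in the variables $(X_j)_{j\ne i}$.

When $X_i$ and its copy are fixed, $V_i$ is a degenerate $U$-statistic of order $d-1$ in those variables. Lemma 5, applied conditionally, and (2) give
$$64d^2\,\mathbb E\big(\Delta_i\sqrt\Gamma\big)^4\le(2d-1)^2\,\mathbb EV_i^4\le64d^2\,\mathbb E(D_iW)^4 .$$
This proves (7).

To bound $\mathbb EK$, note that $|\Delta|\le m$ and consider three regions.

* If $m\ge1$, then $\Delta^4/m\le\Delta^4$. This region contributes $O(\Lambda)$.

* If $m\le|S|$, then $\Delta^4/m\le|S|\Delta^2\mathbf 1_{\{|Y|\le|S|\}}$. On $\{|Y|\le|S|\}$ we have $\mathsf J[\Delta^2]=2\Gamma\le4|S|$, so the contribution is at most $4\mathbb ES^2$. By symmetry, the same holds if $m\le|\hat S|$.

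* If $\max(|S|,|\hat S|)<m<1$, then $\Gamma,\hat\Gamma\le2m$ and $|\hat S-S|\le2m$. With $\theta=|\hat\Gamma^{1/2}-\Gamma^{1/2}|$, the identity $Y=\Gamma-S$ gives $|\Delta|\le2\sqrt{2m}\,\theta+|\hat S-S|$. Thus
$$\Delta^4/m\le512\,\theta^4+32(\hat S-S)^2 .$$
Here $\mathbb E\mathsf J[\theta^4]\le\Lambda$ by (7), and $\mathbb E\mathsf J[(\hat S-S)^2]=\frac2d\mathbb E[S\,NS]\le4\mathbb ES^2$.

By (6), $\mathbb EK\lesssim\delta$.

Finally, on $\{|Y|\le|S|\}$ we have $R\le2\Gamma\le4|S|$. On the complement, Cauchy–Schwarz gives
$$R^2\le\mathsf J[\Delta^2/m]\,K\le\frac{2\Gamma}{|Y|}K\le4K .$$
So $\mathbb ER^2\lesssim\delta$. ∎

## 3. A second-order Stein argument

**Lemma 7.** Let $a>2$, $s>0$ and $\ell\ge0$. Let $k\in C^\infty(0,\infty)$ satisfy $|k(y)|\le(1+y)^\ell$. Then the equation
$$yv''+(a-y)v'-sv=k'$$
has a smooth solution on $(0,\infty)$ with $|v(y)|+|yv'(y)|\le C_{a,s,\ell}(1+y)^\ell$.

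*Proof.* In this proof constants depend on $a,s,\ell$. Let $\Phi(\alpha,b;y)$ and $\Psi(\alpha,b;y)$ be the confluent hypergeometric functions of Kummer and Tricomi. We use the following standard facts [DLMF, §§13.2, 13.3, 13.7].

For real $\alpha$ and $b>1$,
$$\begin{aligned}
&\Phi=O(1),&&\Psi=O(y^{1-b})&&(y\to0),\\
&\Phi=O(e^yy^{\alpha-b}),&&\Psi=O(y^{-\alpha})&&(y\to\infty).
\end{aligned}$$
If $\Xi$ is either function, then $\Xi'(\alpha,b;y)$ is a constant multiple of $\Xi(\alpha+1,b+1;y)$. Also, $\big(y^{b-1}e^{-y}\Xi(\alpha,b;y)\big)'$ is a constant multiple of $y^{b-2}e^{-y}\Xi(\alpha-1,b-1;y)$.

Put $\omega(y)=y^{a-1}e^{-y}$. The homogeneous equation has the solutions $\phi=\Phi(s,a;\cdot)$ and $\psi=\mathrm{const}\cdot\Psi(s,a;\cdot)$. We choose the constant so that $\phi'\psi-\phi\psi'=1/(y\omega)$. Define
$$v=\psi P_1+\phi P_2,\qquad P_1(y)=\int_0^y(\omega\phi)'k,\qquad P_2(y)=\int_y^\infty(\omega\psi)'k .$$
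The Wronskian identity gives
$$v'=\psi'P_1+\phi'P_2+\frac ky,\qquad v''=\psi''P_1+\phi''P_2+\frac{k'}y-\frac{(a-y)k}{y^2}.$$
So $v$ solves the equation. The facts above give the following bounds, up to constants.

| Quantity | $0<y\le1$ | $y\ge1$ |
|---|---|---|
| $\lvert\psi\rvert+\lvert y\psi'\rvert$ | $y^{1-a}$ | $y^{-s}$ |
| $\lvert P_1\rvert$ | $y^{a-1}$ | $y^{s+\ell}$ |
| $\lvert\phi\rvert+\lvert y\phi'\rvert$ | $1$ | $e^yy^{s-a+1}$ |
| $\lvert P_2\rvert$ | $1$ | $e^{-y}y^{a-1-s+\ell}$ |

Inserting these in the formulas for $v$ and $v'$ proves the estimate. ∎

We extend such solutions by zero on $(-\infty,0]$. When $\ell=0$, for every $t$ between two real numbers $y$ and $\hat y$,
$$|v(t)-v(y)|\le C_{a,s}\frac{|\hat y-y|}{|y|+|\hat y|}.\tag{8}$$
If the ratio is at least $1/2$, this follows from the boundedness of $v$. Otherwise $y$ and $\hat y$ have the same sign and moduli at least $(|y|+|\hat y|)/4$, and it follows from the bound on $yv'$.

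**Proposition 8.** $\zeta_2(W,Z_\nu)\lesssim\delta+|\tau(W)|$.

*Proof.* By scaling and mollification, it suffices to bound $\mathbb Eh(Y)-\mathbb Eh(Y_0)$ for smooth $h$ with $|h''|\le1$. Let $\mathcal Au=yu''+(r-y)u'$ be the Laguerre operator. Note that
$$(\mathcal Au)^{(j)}=yu^{(j+2)}+(r+j-y)u^{(j+1)}-ju^{(j)}.\tag{9}$$

*Step 1: the Stein equation.* Let $v$ be given by Lemma 7 with $(a,s,k)=(r+3,3,h'')$. Let $u$ be the threefold primitive of $v$ that vanishes on $(-\infty,0]$, and put $g=u''$.

By (9), $h-\mathcal Au$ agrees on $(0,\infty)$ with a polynomial $P$ of degree at most two. Evaluating $P''$ at $y=1$ shows that $|P''|\lesssim1$. Both $\mathcal Au$ and $(\mathcal Au)'$ tend to $0$ as $y\downarrow0$, so $P(0)=h(0)$ and $P'(0)=h'(0)$. Hence, on all of $\mathbb R$,
$$h(y)=P(y)+\mathcal Au(y)+O(y_-^2).\tag{10}$$

The variables $Y$ and $Y_0$ have the same first two moments. Also $\mathbb E\mathcal Au(Y_0)=0$, because $y^{r-1}e^{-y}\mathcal Au=(y^re^{-y}u')'$. By (3) and (6),
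$$\mathbb Eh(Y)-\mathbb Eh(Y_0)=\mathbb E\mathcal Au(Y)+O(\delta).\tag{11}$$

*Step 2: exchangeability.* We have
$$\mathbb E[(Y-r)u'(Y)]=\tfrac12\mathbb E\mathsf J\Big[\Delta\int_Y^{\hat Y}g\Big],\qquad \mathbb E[\Gamma g(Y)]=\tfrac14\mathbb E\mathsf J\big[\Delta^2(g(Y)+g(\hat Y))\big].$$
Subtract the first identity from the second and integrate by parts. This gives
$$\mathbb E\mathcal Au(Y)+\mathbb E[Sg(Y)]=\tfrac12\mathbb E\mathsf J\Big[\Delta\int_Y^{\hat Y}\Big(t-\frac{Y+\hat Y}2\Big)v(t)\,dt\Big].$$
The integral is unchanged if $v(t)$ is replaced by $v(t)-v(Y)$. By (8), the right side is therefore $O(\mathbb EK)$. By Lemma 6,
$$\mathbb E\mathcal Au(Y)=-\sum_{j=1}^{2d-1}\mathbb E[S_jg(Y)]+O(\delta).\tag{12}$$

*Step 3: the resolvent equations.* Fix $j$ and put $\lambda=j/d\in(0,2)$. Let $w_j$ be given by Lemma 7 with $(a,s,k)=(r+2,2-\lambda,v)$; this is allowed since $|v|\lesssim1$. Let $u_j$ be the twofold primitive of $w_j$ that vanishes on $(-\infty,0]$. We interpret $u_j''$ as $w_j$ also at $0$.

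By (9), $g-(\mathcal A+\lambda)u_j$ is affine on $(0,\infty)$. It tends to $0$ as $y\downarrow0$ and vanishes on $(-\infty,0]$. Thus
$$g(y)=(\mathcal A+\lambda)u_j(y)+b_jy_+\qquad(y\in\mathbb R).\tag{13}$$
Evaluating at $y=1$ shows that $|b_j|\lesssim1$.

Taylor's formula and (8) give the pointwise estimate
$$\mathcal L[u_j(Y)]=(r-Y)u_j'(Y)+\Gamma w_j(Y)+O(R)=\mathcal Au_j(Y)+Sw_j(Y)+O(R).$$
Since $\mathcal L$ is self-adjoint and $\mathcal LS_j=-\lambda S_j$,
$$\mathbb E\big[S_j\,(\mathcal L+\lambda)[u_j(Y)]\big]=0 .$$
Consequently,
$$\big|\mathbb E[S_j\,(\mathcal A+\lambda)u_j(Y)]\big|\lesssim\|S_j\|_2\big(\|S\|_2+\|R\|_2\big)\lesssim\delta .$$
Also $Y_+=Y+Y_-$, so (3) and (4) give $|\mathbb E[S_jY_+]|\le|\tau(W)|/16+\mathbb ES^2$. Combining these two bounds with (11), (12) and (13) proves the proposition. ∎

## 4. Integrality on the Wiener chaos

It remains to improve the bound on $\tau$ in (6) from $\sqrt\delta$ to $\delta$. We start with the Gaussian case, using the standard facts in [NP2].

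Let $F=I_d(f)$ belong to the $d$-th chaos of an isonormal process over $L^2(\mu)$. Here $\mu$ may have atoms, $f$ is symmetric, and $d!\|f\|^2=2\nu$. Write $f\otimes_bf$ for the contraction of $b$ pairs of variables, and $f\tilde\otimes_bf$ for its symmetrization. The norm of a contraction of two kernels is at most the product of their norms. The product formula reads
$$F^2=\sum_{b=0}^db!\binom db^2I_{2d-2b}(f\tilde\otimes_bf).\tag{14}$$

Let $\nabla$ be the Malliavin derivative, $L$ the Ornstein–Uhlenbeck generator, and $\Pi_j$ the projection on the $j$-th chaos. Then $\|\nabla F\|^2=(d+L/2)F^2$ and $d\,\mathbb EF^4=3\mathbb E[F^2\|\nabla F\|^2]$. As in (5),
$$M(F)=3\sum_{\substack{0<j<2d\\j\ne d}}\Big(1-\frac j{2d}\Big)\|\Pi_jF^2\|_2^2+\frac32\|\Pi_dF^2-4F\|_2^2 .\tag{15}$$
Put
$$\varepsilon=\sqrt{M(F)},\qquad\gamma=\max_{1\le b<d/2}\|f\otimes_bf\|,$$
with $\gamma=0$ if $d\le2$. Since $\tau(F)=\mathbb E[F(\Pi_dF^2-4F)]$, we have $|\tau(F)|\lesssim\varepsilon$.

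**Proposition 9.**

(i) $\gamma\lesssim\varepsilon$.

(ii) If $d$ is odd, then $\varepsilon^2\ge48\nu$.

(iii) If $d$ is even, then $\operatorname{dist}\big(\nu-\tau(F)/4,\,\mathbb Z\big)\lesssim\varepsilon^2$.

Parts (i) and (ii) are quantitative forms of facts from [NP1].

*Proof.* (i) Let $1\le b<d/2$. By (14) and (15), $\|f\tilde\otimes_{d-b}f\|\lesssim\varepsilon$. Expanding the symmetrization gives
$$\binom{2b}b\|f\tilde\otimes_{d-b}f\|^2=\sum_{a=0}^b\binom ba^2T_a .$$
Here $T_a$ is the integral of a product of four copies of $f$. The pairs of copies $12$ and $34$ share $d-b$ variables, the pairs $13$ and $24$ share $a$, and the pairs $14$ and $23$ share $b-a$.

We have $T_0=T_b=\|f\otimes_bf\|^2$. For $0<a<b$, Cauchy–Schwarz gives $|T_a|\le\|f\otimes_af\|^2$. Induction on $b$ proves (i).

(ii) In this case $\Pi_dF^2=0$ by (14), so the last term of (15) equals $48\nu$.

(iii) Write $d=2p$ and $Q=\binom{2p}p$. Identify a kernel in $2p$ variables $z=(x,y)$ with an integral operator on $L^2(\mu^p)$. Products below are operator products, and norms and inner products are Hilbert–Schmidt. Let $\operatorname{Sym}$ denote symmetrization in all $2p$ variables. Set
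$$\kappa=\tfrac12p!\,Q,\qquad A=\kappa f,\qquad H=\tfrac Q2\operatorname{Sym}(A^2)-A .$$
By (14), $\Pi_dF^2-4F=4\kappa^{-1}I_d(H)$. Since $d!/\kappa^2=4/Q$, we obtain, with $\tau=\tau(F)$,
$$\|H\|\lesssim\varepsilon,\qquad\|A\|^2=Q\nu/2,\qquad\langle H,A\rangle=Q\tau/16 .\tag{16}$$

For a $p$-element subset $I$ of the $2p$ coordinates, let
$$B_I(z)=\int A(z_I,t)A(z_{I^c},t)\,\mu^p(dt).$$
Then $\operatorname{Sym}(A^2)=Q^{-1}\sum_IB_I$. If $I$ consists of all the $x$-coordinates or all the $y$-coordinates, then $B_I=A^2$. Let $B$ be half the sum of the other $B_I$. Then
$$A^2-A=H-B.\tag{17}$$
We claim that
$$\|AB\|\lesssim\varepsilon,\qquad|\operatorname{tr}(A^2B)|+|\operatorname{tr}(A^3B)|\lesssim\varepsilon^2 .\tag{18}$$

Each $I$ occurring in $B$ contains $b$ of the $x$-coordinates, for some $1\le b<p$. Its complement then contains $b$ of the $y$-coordinates. Consider
$$(AB_IA)(x',y')=\int\big[A(x',x)A(z_I,t)\big]\big[A(z_{I^c},t)A(y,y')\big]\,d\mu^{3p}(x,y,t).$$
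The two factors in each bracket share exactly $b$ variables, which occur nowhere else. Integrating these first expresses $AB_IA$ as a contraction of two copies of $A\otimes_bA$. It also expresses the trace of $AB_IA$ as a full contraction of two such copies. Hence
$$\|AB_IA\|+|\operatorname{tr}(AB_IA)|\lesssim\gamma^2 .$$
In the same way, $AB_I$ is a contraction of $A\otimes_bA$ with $A$, so $\|AB_I\|\lesssim\gamma$. Finally, $|\operatorname{tr}(A^3B_I)|\le\|A\|\,\|AB_IA\|$. With (i), this proves (18).

From (16), (17) and (18),
$$\|A^3-A^2\|\lesssim\varepsilon.\tag{19}$$
The kernels $A$ and $H$ are fully symmetric, and $\operatorname{Sym}(A^2)=\frac2Q(A+H)$. Thus (16) gives
$$\operatorname{tr}A^3=\tfrac2Q\langle A,A+H\rangle=\nu+\frac\tau8,\qquad\langle H,A^2\rangle=\tfrac2Q\langle H,A+H\rangle=\frac\tau8+O(\varepsilon^2).$$
By (16) and (19), we also have $\langle H,A^3\rangle=\tau/8+O(\varepsilon^2)$. Multiply (17) by $A^2$ and by $A^3$, take traces, and use (18):
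$$\operatorname{tr}A^4-\operatorname{tr}A^3=\frac\tau8+O(\varepsilon^2),\qquad\operatorname{tr}A^5-\operatorname{tr}A^4=\frac\tau8+O(\varepsilon^2).$$
It follows that
$$\operatorname{tr}(5A^4-4A^5)=\nu-\frac\tau4+O(\varepsilon^2).$$

On the other hand,
$$\big|5x^4-4x^5-\mathbf 1_{\{x>1/2\}}\big|\le Cx^4(1-x)^2\qquad(x\in\mathbb R).$$
Indeed, the left side vanishes to order four at $0$, vanishes to order two at $1$, and grows like $|x|^5$. Sum this inequality over the eigenvalues of the self-adjoint operator $A$ and use (19). This shows that $\operatorname{tr}(5A^4-4A^5)$ is within $O(\varepsilon^2)$ of the number of eigenvalues exceeding $1/2$, which proves (iii). ∎

We use part (iii) through the following observation.

**Lemma 10.** Suppose that $x\ge0$, $|\tau|\lesssim\sqrt x$ and $\operatorname{dist}(\nu-\tau/4,\mathbb Z)\lesssim x$. Then $|\tau|\lesssim x$. If $\nu\notin\mathbb N$, then also $x\ge c$.

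*Proof.* If $\nu\notin\mathbb N$, then $0<\operatorname{dist}(\nu,\mathbb Z)\lesssim x+\sqrt x$, so $x\ge c$. If $|\tau|>2$, then again $x\ge c$. In both cases $|\tau|\lesssim\sqrt x\lesssim x$. In the remaining case, $\operatorname{dist}(\nu-\tau/4,\mathbb Z)=|\tau|/4$. ∎

## 5. Transfer to $U$-statistics

Let $\mathcal Z$ be the disjoint union of the finite state spaces $\mathcal Z_i$ of the $X_i$, with the measure $\mu=\sum_i\mu_i$. Define a symmetric kernel $f$ on $\mathcal Z^d$ as follows. It vanishes if two arguments lie in the same $\mathcal Z_i$. It equals $W_J/d!$, evaluated at its arguments, if these lie in the distinct spaces indexed by $J$. Then
$$W=\int f\,d\xi^{\otimes d},\qquad\xi=\sum_i\delta_{X_i},\qquad d!\|f\|^2=2\nu .$$
Let $F=I_d(f)$ be the Gaussian counterpart of $W$, and let $\varepsilon$ and $\gamma$ be as in Section 4.

A moment comparison with error $\sqrt\Lambda$, like the one proved in [MZ] for Poisson chaos, would not suffice. We need a second small factor.

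**Proposition 11.** We have
$$|\mathbb EW^4-\mathbb EF^4|\lesssim\Lambda+\varepsilon\sqrt\Lambda,\qquad|\mathbb EW^3-\mathbb EF^3|\lesssim\sqrt\Lambda .$$
If $d$ is even, then also $|\mathbb EW^3-\mathbb EF^3|\lesssim\Lambda+\varepsilon\sqrt\Lambda$.

*Proof.* *Step 1: sections of $f$.* For $1\le s\le d$, put $\beta_s=\int\|f(z,\cdot)\|^4\mu^s(dz)$. For $|I|=s$, let $D_I=\prod_{i\in I}D_i$, so that $D_IW=\sum_{J\supseteq I}W_J\in\mathcal H_d$. These summands are conditionally orthogonal given $X_I$. Hence
$$\|f(X_I,\cdot)\|^2=\frac{(d-s)!}{(d!)^2}\,\mathbb E[(D_IW)^2\mid X_I].$$
Jensen's inequality, followed by repeated use of (2) and Lemma 5, gives
$$\beta_s\lesssim\sum_{|I|=s}\mathbb E(D_IW)^4\le(8d)^{s-1}\Lambda.\tag{20}$$

*Step 2: diagrams.* Let $k\in\{3,4\}$. The moment–cumulant formula for the random vector $\xi$ expresses $\mathbb EW^k$ as a sum over partitions of the arguments of $k$ copies of $f$. By independence, joint cumulants of coordinates of $\xi$ vanish unless all these coordinates belong to one $\mathcal Z_i$. So a partition contributes zero if one of its blocks contains two arguments of the same copy.

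By degeneracy, $f$ is a linear combination of tensor products of functions $\varphi$ with $\mu_i(\varphi)=0$ for all $i$. For such functions, the joint cumulant of $\xi(\varphi_1),\dots,\xi(\varphi_j)$ is zero for $j=1$. It is $\mu(\varphi_1\cdots\varphi_j)$ for $j=2,3$. For $j=4$ it is
$$\mu(\varphi_1\varphi_2\varphi_3\varphi_4)-\sum_{ab|a'b'}\sum_i\mu_i(\varphi_a\varphi_b)\,\mu_i(\varphi_{a'}\varphi_{b'}),$$
where the outer sum runs over the three pairings. Up to sign, each of these four terms is an integral against a positive measure on $\mathcal Z^4$ whose one-dimensional marginals all equal $\mu$.

A *diagram* is a partition of the arguments into blocks of size at least two, each meeting every copy at most once, with a measure attached to each block. Blocks of size two or three carry the diagonal measure induced by $\mu$. A block of size four carries one of the four measures just described. The *value* of a diagram is the integral of the product of the copies of $f$. Call a block *large* if it has at least three elements.

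The diagrams without large blocks sum to $\mathbb EF^k$, by the Gaussian diagram formula. Thus $\mathbb EW^k-\mathbb EF^k$ is a signed sum of $O(1)$ values of diagrams having a large block.

*Step 3: four copies.* We show that the value $T$ of such a diagram on four copies satisfies
$$|T|\lesssim\Lambda+\gamma\sqrt\Lambda.\tag{21}$$
Let $e_{ab}$ be the number of two-element blocks joining copies $a$ and $b$. Let $\Theta_{ab}$ be the product of these two copies, integrated over those blocks. If $ab|a'b'$ is a pairing of the copies, then every block not integrated in $\Theta_{ab}$ or $\Theta_{a'b'}$ meets both pairs. Cauchy–Schwarz over these remaining blocks gives
$$|T|\le\|\Theta_{ab}\|\,\|\Theta_{a'b'}\| .$$

Suppose that $s\ge1$ large blocks meet both $a$ and $b$. Since all marginals equal $\mu$, Cauchy–Schwarz and (20) give
$$\|\Theta_{ab}\|^2\le\int\|f(z,\cdot)\|^2\|f(z',\cdot)\|^2\,\pi(dz,dz')\le\beta_s\lesssim\Lambda,\tag{22}$$
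where $\pi$ is a measure with both marginals equal to $\mu^s$. If no large block meets both $a$ and $b$, then $\|\Theta_{ab}\|=\|f\otimes_{e_{ab}}f\|$.

Label the copies so that some large block meets $1$, $2$ and $3$. If copy $4$ meets a large block, that block also meets some copy $a\le3$. Then (22) applies to $\{a,4\}$ and to the complementary pair, so $|T|\lesssim\Lambda$.

Otherwise all the large blocks, say $s\ge1$ of them, meet exactly the copies $1,2,3$. The pairs $\{1,4\}$ and $\{2,3\}$ have the same number of arguments, so $s+2e_{14}=2s+2e_{23}$. Hence $e_{14}>0$, and likewise $e_{24},e_{34}>0$. These three numbers sum to $d$, so $1\le e_{a4}\le d/3$ for some $a$. Then $\|\Theta_{a4}\|\le\gamma$, while (22) applies to the complementary pair.

This proves (21). With Proposition 9(i), it gives the fourth-moment estimate.

*Step 4: three copies.* A diagram on three copies with a large block has value $\langle\Theta_{12},f\rangle$. As in (22), $\|\Theta_{12}\|\lesssim\sqrt\Lambda$. This gives the general third-moment estimate.

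If $d=2p$, the definition of $H$ says that
$$f=\tfrac12Q\kappa\,f\tilde\otimes_pf-\kappa^{-1}H .$$
Substitute this for the last factor in $\langle\Theta_{12},f\rangle$. By (16), the term with $H$ is $O(\varepsilon\sqrt\Lambda)$. The quantity $\langle\Theta_{12},f\tilde\otimes_pf\rangle$ is an average of values of diagrams on four copies, each having a large block. So (21) applies to it. ∎

**Proof of Theorem 1.** Let $d$ be even. By Proposition 11,
$$\varepsilon^2\le|M(W)|+C(\Lambda+\varepsilon\sqrt\Lambda).$$
Hence $\varepsilon^2\lesssim\delta$, and then $|\tau(W)-\tau(F)|\lesssim\delta$. Proposition 9(iii) now gives
$$\operatorname{dist}\big(\nu-\tau(W)/4,\,\mathbb Z\big)\lesssim\delta .$$
By (6) and Lemma 10, $|\tau(W)|\lesssim\delta$, and $\delta\ge c$ if $\nu\notin\mathbb N$.

Let $d$ be odd. Proposition 11 gives $\varepsilon^2\lesssim\delta+\sqrt\delta$, while $\varepsilon^2\ge48\nu$. So $\delta\ge c$, and (6) gives $|\tau(W)|\lesssim\delta$.

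This proves (b). In both cases, Proposition 8 yields $\zeta_2(W,Z_\nu)\lesssim\delta$.

It remains to bound $\Lambda$. For martingale differences, the Burkholder and Minkowski inequalities give $\|\sum V_j\|_4^2\le C\sum\|V_j\|_4^2$. Apply this $d$ times to $D_iW=\sum_{J\ni i}W_J$, grouping the sets $J$ by their largest element, then by their second largest, and so on. We obtain
$$\|D_iW\|_4^2\lesssim\sum_{J\ni i}\|W_J\|_4^2\le\sqrt D\sum_{J\ni i}\sigma_J^2 .$$
Square and sum over $i$. Since $\sum_i\sum_{J\ni i}\sigma_J^2=2\nu d$, this gives $\Lambda\lesssim D\rho^2$. ∎

## 6. Consequences

**Proof of Corollary 2.** Rio [R, Theorem 3.1] proved that $\mathcal W_2\le C\sqrt{\zeta_2}$ for real random variables with finite second moments. This gives the first bound.

Approximating indicators of half-lines at scale $t\in(0,1]$ gives
$$d_K(W,Z_\nu)\lesssim\delta t^{-2}+\sup_x\mathbb P(x\le Z_\nu\le x+t)\lesssim\delta t^{-2}+t^{\min(1,\nu/2)}.$$
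Optimize in $t$. The case $\delta>1$ is trivial. ∎

**Proof of Theorem 3(a).** Proposition 9 and Lemma 10 give $|\tau(F)|\lesssim M(F)$, and $M(F)\ge c$ if $\nu\notin\mathbb N$. In a fixed chaos, convergence in law implies convergence of all moments. The last assertion of (a) follows.

Put $Y=(F+\nu)/2$, $\mathcal L=L/d$, $\Gamma=\|\nabla Y\|^2/d$ and $S=\Gamma-Y$. As in Section 2, $S=\sum_{j=1}^{2d-1}S_j$ with $S_j$ in the $j$-th chaos, and (3) and (4) hold. By (15), $48\,\mathbb ES^2\le M(F)$. We claim that
$$|\mathbb Eh(Y)-\mathbb Eh(Y_0)|\lesssim M(F)\quad\text{for smooth }h\text{ with }|h''(y)|\le(1+|y|)^3 .\tag{23}$$

Construct $u$, $u_j$, $w_j$ and $b_j$ as in Proposition 8, now using Lemma 7 with $\ell=3$. Then (13) holds with $|b_j|\lesssim1$ and $|w_j(y)|\lesssim(1+|y|)^3$. The error in (10) becomes $O((1+|y|)^3y_-^2)$.

For $\varphi=u$ and $\varphi=u_j$, the diffusion chain rule gives the exact identity
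$$\mathcal L[\varphi(Y)]=\mathcal A\varphi(Y)+S\varphi''(Y).$$
To justify it, mollify $\varphi$ and use that $L$ is closed. Here $\varphi''$ has polynomial growth and is continuous away from $0$, and $\mathbb P(Y=0)=0$ because a nonzero chaos element has a density. The argument of Proposition 8 therefore yields
$$\mathbb Eh(Y)-\mathbb Eh(Y_0)=\sum_j\big(\mathbb E[S_jSw_j(Y)]-b_j\mathbb E[S_jY_+]\big)+O\big(\mathbb E[(1+|Y|)^3S^2]\big).$$
By Hölder's inequality and hypercontractivity, the right side is $O(\mathbb ES^2+|\tau(F)|)$. This proves (23), and hence the upper bound.

For the lower bound, let $q(y)=(2y-\nu)^4-12(2y-\nu)^3$. Then $M(F)=\mathbb Eq(Y)-\mathbb Eq(Y_0)$. Fix a smooth compactly supported $\chi$ equal to $1$ on $[-1,1]$. For $t\ge1$, write
$$q=q\,\chi(\cdot/t)+q\,\big(1-\chi(\cdot/t)\big).$$
The first summand has bounded derivatives. The second derivative of the other is at most $Ct^{-1}(1+|y|)^3$ in absolute value. By (23),
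$$M(F)\le C_t\,d_2(F,Z_\nu)+Ct^{-1}M(F).$$
Choose $t$ so large that $C/t\le1/2$. ∎

**Proof of Theorem 3(b).** We use Zheng's approximation theorem [Z]; see also [MZ, §2.3]. It states that $F$ is an $L^4$ limit of elements of the same chaos whose kernels are bounded step functions with support of finite measure. Their add-one costs converge in $L^4(\mathbb P\otimes\mu)$. So we may assume that $F$ has such a kernel.

Attach independent uniform marks to the Poisson points, and use them to split each cell into $n$ subcells of equal measure. Set the kernel to zero whenever two arguments lie in the same subcell, and call the resulting integral $F_n$. The kernels converge boundedly in measure on a set of finite measure. The Poisson diagram formula therefore gives $F_n\to F$ in $L^4$ and $\Lambda_P(F_n)\to\Lambda_P(F)$.

Now $F_n$ is a homogeneous multilinear form in the independent centered subcell counts, so it lies in $\mathcal H_d$. If $m_i$ are the subcell measures, then
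$$\Lambda(F_n)=\sum_i(m_i+3m_i^2)\,\mathbb E(\partial_iF_n)^4\le\big(1+3\max_im_i\big)\Lambda_P(F_n).$$
Normalize $F_n$, apply Theorem 1, and let $n\to\infty$. ∎

## 7. Proof of Proposition 4

All sequences below have variance tending to $2\nu$ and are tacitly normalized to variance $2\nu$. In terms of cumulants, $M=\kappa_4-12\kappa_3+24\kappa_2$.

**(c)** The construction is a product-space analogue of the "rainbow" construction in [MZ]. Let $b=6-2\sqrt3$, so that $b^2-12b+24=0$. Given $\theta>0$, let $\eta_{kj}$ be independent Bernoulli variables with parameter $q=(\theta/n)^{1/d}$, and put
$$P_n=b\sum_{k=1}^n\prod_{j=1}^d(\eta_{kj}-q)\in\mathcal H_d .$$
For each $l\ge2$, the $l$-th moment of each product is $(1+o(1))\theta/n$. Hence $\kappa_l(P_n)\to\theta b^l$. So $P_n$ converges in law and in moments to $b(N_\theta-\theta)$, where $N_\theta$ is Poisson with mean $\theta$.

Moreover, $\rho^2=O(1/n)$ and $\Lambda\to d\theta b^4$. By the choice of $b$, $\kappa_4-12\kappa_3+24\kappa_2\to0$. Taking $\theta=2\nu/b^2$ proves (c).

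**(b)** Let $d=2p$ and $\nu\in\mathbb N$. Let the $T_{lk}$ be products of $p$ independent symmetric signs, with disjoint sets of signs for different $(l,k)$. Put
$$V_n=\sum_{l=1}^\nu\Big[\Big(n^{-1/2}\sum_{k=1}^nT_{lk}\Big)^2-1\Big]\in\mathcal H_d .$$
Each moment of $V_n$ differs from that of $Z_\nu$ by $O(1/n)$. Also $D=1$ and $\rho^2=O(1/n)$, so $\delta=O(1/n)$.

For $\nu=1$, consecutive values of $V_n$ in $[0,1]$ are at distance at least $cn^{-1/2}$. The density of $Z_1$ is bounded below on that interval. Hence $\mathcal W_1(V_n,Z_1)\ge cn^{-1/2}$, which proves (b).

**(a)** For small $t>0$, put $s=\sqrt{1-t}$ and $W_n=sV_n+R_n$, where $R_n\in\mathcal H_d$ uses new independent variables. We make two choices of $R_n$.

1. $R_n$ is $\sqrt{2\nu t/n}$ times a sum of $n$ disjoint products of $d$ signs. Its limit is $\mathcal N(0,2\nu t)$.
2. $R_n=P_n$, with $\theta=2\nu t/b^2$.

The term $sV_n$ contributes $48\nu s^2(1-s)^2=O(t^2)$ to the limit of $M$. Thus, as $n\to\infty$, the pair $(M,\Lambda)$ tends to $(48\nu t+O(t^2),\,0)$ in the first case, and to $(O(t^2),\,2\nu db^2t)$ in the second.

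The characteristic function $\varphi_t$ of the limit law satisfies
$$\log|\varphi_t(x)|=-\frac\nu4\log\big(1+4(1-t)x^2\big)-t\,\omega(x).$$
Here $\omega(x)=\nu x^2$ in the first case, and $\omega(x)=2\nu(1-\cos bx)/b^2$ in the second. The derivative in $t$ at $t=0$ is $\nu x^2/(1+4x^2)-\omega(x)$. At $x=2\pi/b$ it is nonzero in both cases.

Since $\varphi_0$ is the characteristic function of $Z_\nu$, testing with sines and cosines gives $\liminf_nd_2(W_n,Z_\nu)\ge ct$ for small $t$. As $t\downarrow0$, the first example rules out $|M|^\alpha$ and the second rules out $\Lambda^\alpha$. ∎
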